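\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{booktabs}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\dom}{dom}
\newcommand{\ab}[1]{\mathbf{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\algeq}{\sim_{\mathrm{alg}}}
\newcommand{\bmk}{{\triangleright}}
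\newcommand{\emk}{{\triangleleft}}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\crd}[1]{\lvert#1\rvert}

\title{On when two finite algebras have the same algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40, (03D35, 08A70, 08B10)}
\keywords{universal algebraic geometry, algebraic set, algebraic
equivalence, equational domain, undecidability}

\begin{document}

\begin{abstract}
Two algebras on the same set are called \emph{algebraically equivalent}
if the same sets occur as solution sets of systems of equations over them.
We prove that algebraic equivalence of finite algebras is undecidable, both
for term equations and for polynomial equations. On each finite set with at
least three elements there is a single algebra of finite type, with a
semilattice operation and all constants, for which no algorithm decides
whether adding a given operation creates a new algebraic set. In contrast,
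the problem is decidable on two-element sets, and whenever one of the two
algebras is an equational domain or generates a congruence distributive
variety.
\end{abstract}
\maketitle

\section{Introduction}

An algebra is not determined by the solution sets of its systems of
equations. Over the two-element bounded lattice, for instance, every subset
of $\{0,1\}^n$ is such a solution set, just as over the two-element Boolean
algebra, which has many more term operations. In universal algebraic
geometry~\cite{Plo98,DMR12}, these solution sets are called \emph{algebraic
sets}, and their collection is the \emph{algebraic geometry} of the algebra.
Two algebras on the same set that have the same algebraic geometry are
\emph{algebraically equivalent}~\cite{Pin15,Pin17}. To classify finite
algebras by their geometry is to understand this equivalence relation.

Much is known in special cases. T\'oth and Waldhauser~\cite{TW17} described
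the algebraic sets of all two-element algebras. Pinus~\cite{Pin17} proved
that a finite set carries only finitely many geometries of \emph{equational
domains}, that is, of algebras whose algebraic sets are closed under binary
unions~\cite{DMR10}; see also~\cite{AR20}. Aichinger, Behrisch and
Rossi~\cite{ABR} characterized equational domains in several classes of
algebras, and they found a continuum of clones that share one geometry. For
unrestricted algebras, Aichinger and Rossi~\cite{AR23} showed that there is
a continuum of geometries on each finite set with at least three elements.
This does not by itself prevent us from recognizing whether two algebras,
given by their operation tables, have the same geometry. There is also a
continuum of clones on a three-element set, and yet term equivalence is
decidable. So is Plotkin's geometric equivalence, which for two finite
algebras of the same type means that they generate the same quasivariety.

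We show that algebraic equivalence is undecidable, and that this happens in
a very restricted setting. On every finite set with at least three elements
we construct one algebra~$\ab{A}$ of finite type such that the set of
operations that can be added to~$\ab{A}$ without changing its geometry is
$\Pi^0_1$-complete (Theorem~\ref{thm:main}). All constants are basic
operations of~$\ab{A}$, so the result applies to polynomial equations as
well as to term equations. Moreover, $\ab{A}$ has a semilattice operation,
so the result holds among algebras with a Taylor term. The number three is
best possible (Corollary~\ref{cor:three}). It follows that no computable
function of the arities of the basic operations bounds the first dimension
in which two geometries differ. Nor does it help to compare only the
lattices of algebraic sets, or only their cardinalities
(Corollary~\ref{cor:lattices}).

The situation is different for the algebras studied in~\cite{ABR}. If one
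of two finite algebras is an equational domain, or generates a congruence
distributive variety, then it suffices to compare their algebraic sets in
one explicit dimension (Theorem~\ref{thm:decidable}). In particular, the
semilattice operation in the main theorem cannot be strengthened to a pair
of lattice operations. Finally, our construction embeds the power set
of~$\N$ into the ordered set of geometries defined by polynomial equations
on any finite set with at least three elements
(Theorem~\ref{thm:continuum}).

The proof of undecidability has two steps. In Section~\ref{sec:absorbing}
we reduce the comparison of certain geometries to a question about partial
Boolean operations, and in Section~\ref{sec:encoding} we express in that
question the inclusion of a regular language in a context-free one. Letting
a computation run inside a power of a finite algebra with a flat semilattice
operation is an idea of McKenzie~\cite{McK96}; related constructions were
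used by Mar\'oti~\cite{Mar07} and Moore~\cite{Moo19} for questions about
clones. Reading a grammar as a system of rules on a labelled graph comes
from Shmueli's work on Datalog~\cite{Shm93}. The additional difficulty here
is that algebraic equivalence concerns \emph{all} sets of points, most of
which encode no computation, and that three elements leave no room to mark
the role that a function plays in the encoding.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\N$ for the set of positive integers and $[n]$ for
$\{1,\dots,n\}$. An algebra is of \emph{finite type} if it has finitely many
basic operations; as the input of an algorithm it is given by their tables.
We call an algebra \emph{constantive} if each of its elements is a nullary
basic operation. Over such an algebra, term equations and polynomial
equations are the same. As in~\cite{ABR}, $\ab{A}+f$ denotes the expansion
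of~$\ab{A}$ by an operation~$f$.

Let $\ab{A}$ be an algebra with universe~$A$, and let $n\in\N$. A subset
of~$A^n$ is \emph{algebraic} if it is the solution set of a system of
equations $s\approx t$, where $s$ and~$t$ are terms of~$\ab{A}$ in the
variables $x_1,\dots,x_n$. The algebraic subsets of~$A^n$ form a lattice
$\Alg_n\ab{A}$ under inclusion, and we put
$\Alg\ab{A}=\bigcup_{n\in\N}\Alg_n\ab{A}$. For two algebras on~$A$ we write
$\ab{A}\algeq\ab{B}$ if $\Alg_n\ab{A}=\Alg_n\ab{B}$ for all~$n$. Their types
may differ.

An equation \emph{separates} a point $\vec{a}\in A^n$ from $X\subseteq A^n$
if it holds on~$X$ and fails at~$\vec{a}$. The points that no equation
of~$\ab{A}$ separates from~$X$ form the least algebraic superset
$\cl_{\ab{A}}(X)$ of~$X$. Hence $\Alg\ab{B}\subseteq\Alg\ab{A}$ holds if and
only if every point that is separated from a set by an equation of~$\ab{B}$
is also separated from it by an equation of~$\ab{A}$.

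\begin{lemma}\label{lem:basic}
Let $\ab{A}$ and $\ab{B}$ be algebras on a finite set~$A$.
\begin{enumerate}[\upshape(a)]
\item If $\Alg_N\ab{A}=\Alg_N\ab{B}$, then $\Alg_n\ab{A}=\Alg_n\ab{B}$ for
all $n\leq N$.
\item If $\ab{A}$ is of finite type, then $\Alg_n\ab{A}$ can be computed
from $\ab{A}$ and~$n$. Hence the algebraically inequivalent pairs of finite
algebras of finite type form a recursively enumerable set.
\end{enumerate}
\end{lemma}
\begin{proof}
A set $X\subseteq A^n$ is algebraic if and only if $X\times A^{N-n}$ is; for
the ``if'' part, substitute $x_1$ for the additional variables. This
proves~(a). For~(b), note that the $n$-ary term operations form the
subalgebra of the finite algebra $\ab{A}^{A^n}$ that is generated by the
projections.
\end{proof}

For context-free languages we refer to~\cite{HU79}. The only undecidability
result that we need is the following form of a theorem of Hartmanis.

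\begin{theorem}[{cf.~\cite{Har67} and~\cite[Section~8.6]{HU79}}]
\label{thm:hartmanis}
There are a finite alphabet~$\Sigma$ and a context-free language
$L\subseteq\Sigma^*$ such that $\{p\in\Sigma^*\mid p\Sigma^*\subseteq L\}$
is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
Take a Turing machine that accepts a $\Sigma^0_1$-complete set. Its
\emph{valid computations} are the words $w_1\#w_2^R\#w_3\#\cdots$ that list
the configurations of an accepting run, every second one reversed. By the
cited result, the complement~$L$ of the set of valid computations is
context-free. If $q_0x$ is the initial configuration on input~$x$, then
$q_0x\#\Sigma^*\subseteq L$ holds if and only if $x$ is not accepted.
Membership in~$\Pi^0_1$ holds because $L$ is decidable.
\end{proof}

\section{Algebraic sets of algebras with an absorbing element}
\label{sec:absorbing}

In this section we attach an algebra to each set of partial Boolean
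operations, and we determine when the geometry of one such algebra contains
that of another. A function is \emph{Boolean} if its values lie in
$\{0,1\}$.

\begin{definition}
A \emph{rule} is a map $\rho\colon\dom\rho\to\{0,1\}$ with
$\dom\rho\subseteq\{0,1\}^r$ for some $r\in\N$. Let $Y$ be a finite
non-empty set. The rule~$\rho$ \emph{applies} to the \emph{arguments}
$v_1,\dots,v_r\in\{0,1\}^Y$ if $(v_1(y),\dots,v_r(y))\in\dom\rho$ for all
$y\in Y$. The \emph{value} of this application is the function
$y\mapsto\rho(v_1(y),\dots,v_r(y))$.

Let $\cR$ be a set of rules and let $R\subseteq\{0,1\}^Y$.
\begin{enumerate}[(a)]
\item $R$ is \emph{$\cR$-closed} if it contains both constant functions and
the value of every application of a rule from~$\cR$ to members of~$R$.
\item $R$ is \emph{$\cR$-safe} if every such application that has a constant
value has only constant arguments.
\end{enumerate}
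The least $\cR$-closed superset of~$R$ is the \emph{$\cR$-closure} of~$R$.
\end{definition}

Subsets of $\cR$-safe sets are $\cR$-safe. For the rest of this section we
fix a finite set $A\supseteq\{0,1,2\}$.

\begin{definition}
For a set~$\cR$ of rules, $\ab{A}_{\cR}$ is the algebra on~$A$ with the
following basic operations:
\begin{enumerate}[(a)]
\item all elements of~$A$, as nullary operations;
\item the semilattice operation~$\wedge$, where $x\wedge y=x$ if $x=y$, and
$x\wedge y=2$ otherwise;
\item for each $c\in A\setminus\{2\}$ the unary operation~$q_c$, where
$q_c(c)=0$, and $q_c(x)=2$ for $x\neq c$;
\item for each $r$-ary $\rho\in\cR$ the operation $\hat\rho\colon A^r\to A$
that agrees with~$\rho$ on $\dom\rho$ and has value~$2$ elsewhere.
\end{enumerate}
\end{definition}

We call a term \emph{open} if a variable occurs in it. The element~$2$ is
absorbing in~$\ab{A}_{\cR}$: a term takes the value~$2$ as soon as one of the
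variables occurring in it does.

\begin{lemma}\label{lem:open}
Let $\cR$ be a set of rules, let $\emptyset\neq Y\subseteq A^n$, and let $R$
be the $\cR$-closure of the set of those coordinate functions $Y\to A$ that
are Boolean. Then the following statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item Some open term of~$\ab{A}_{\cR}$ is constant on~$Y$ with a value other
than~$2$.
\item Some coordinate function is constant on~$Y$ with a value other
than~$2$, or $R$ is not $\cR$-safe.
\end{enumerate}
\end{lemma}
\begin{proof}
Every member of~$R$ is induced on~$Y$ by a term. Conversely, a term that is
Boolean on~$Y$ induces a member of~$R$, as we see by induction. This is clear
for variables and constants. If $t_1\wedge t_2$ is Boolean on~$Y$, then it
agrees with~$t_1$ there. If $q_c(t_1)$ is Boolean on~$Y$, then it is constant
there. If $\hat\rho(t_1,\dots,t_r)$ is Boolean on~$Y$, then so are all~$t_i$,
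and $\rho$ applies to their restrictions.

Assume~(b). In the first case a variable witnesses~(a). In the second case,
choose terms $t_1,\dots,t_r$ that induce the arguments of an application
of some $\rho\in\cR$ with a constant value and a non-constant argument. Then
$\hat\rho(t_1,\dots,t_r)$ is open and witnesses~(a).

Assume~(a), and let $t$ be a shortest witness. If $t$ is a variable,
then~(b) holds. The term~$t$ is not of the form $t_1\wedge t_2$ or
$q_c(t_1)$, since then an open one among the~$t_i$ would be a shorter
witness. Thus we may assume that $t=\hat\rho(t_1,\dots,t_r)$. All $t_i$ are
Boolean on~$Y$ and hence induce members of~$R$. One of them is open, and by
minimality it is not constant on~$Y$. Therefore $R$ is not $\cR$-safe.
\end{proof}

\begin{proposition}\label{prop:translation}
For sets of rules $\cR$ and~$\cS$ the following statements are equivalent:
\begin{enumerate}[\upshape(a)]
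\item $\Alg\ab{A}_{\cS}\subseteq\Alg\ab{A}_{\cR}$.
\item For every finite non-empty set~$Y$, each $\cR$-closed and $\cR$-safe
subset of $\{0,1\}^Y$ is contained in an $\cS$-closed and $\cS$-safe one.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume~(b), and let an equation $s\approx t$ of~$\ab{A}_{\cS}$ separate
$\vec{a}\in A^n$ from $X\subseteq A^n$. Exchanging $s$ and~$t$ if necessary,
we have $s(\vec{a})\neq2$. We put
\[
I=\{i\in[n]\mid a_i\neq2\},\qquad J=[n]\setminus I,\qquad
X'=\{\vec{x}\in X\mid\forall i\in I\colon x_i=a_i\}.
\]
The term $b=0\wedge\bigwedge_{i\in I}q_{a_i}(x_i)$ has value~$0$ at the
points that agree with~$\vec{a}$ on~$I$, and value~$2$ at all other points.
If $X'$ is empty, then $b\approx2$ separates $\vec{a}$ from~$X$.

Let $X'$ be non-empty. Since $s(\vec{a})\neq2$, only variables indexed by~$I$
occur in~$s$. Hence $s$, and therefore~$t$, is constant on~$X'$ with value
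$s(\vec{a})$. As $t(\vec{a})\neq s(\vec{a})$, some variable indexed by~$J$
occurs in~$t$. Let $Y\subseteq A^J$ be the projection of~$X'$. Substituting
$a_i$ for~$x_i$ for all $i\in I$ turns~$t$ into an open term
of~$\ab{A}_{\cS}$ that is constant on~$Y$ with a value other than~$2$. By
Lemma~\ref{lem:open}, either some coordinate function of~$Y$ has this
property, or the $\cS$-closure of the Boolean coordinate functions is not
$\cS$-safe. In the latter case, (b) shows that their $\cR$-closure is not
$\cR$-safe. In both cases Lemma~\ref{lem:open} provides an open term~$t'$
of~$\ab{A}_{\cR}$, in the variables indexed by~$J$, that is constant on~$Y$
with some value $c\neq2$. Consider the equation
\[
b\wedge q_c(t')\approx b.
\]
Both sides are~$0$ on~$X'$ and~$2$ on $X\setminus X'$. At~$\vec{a}$ the
right-hand side is~$0$, whereas the left-hand side is~$2$ because
$t'(\vec{a})=2$. Thus this equation of~$\ab{A}_{\cR}$ separates $\vec{a}$
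from~$X$, and (a) follows.

Now assume that (b) fails. Then there is an $\cR$-closed and $\cR$-safe set
$R\subseteq\{0,1\}^Y$ whose $\cS$-closure is not $\cS$-safe. Let
$v_1,\dots,v_n$ be the non-constant members of~$R$. There is at least one,
since the set of the two constants is $\cS$-closed and $\cS$-safe. We put
\[
X=\{(v_1(y),\dots,v_n(y))\mid y\in Y\},\qquad \vec{a}=(2,\dots,2)\in A^n.
\]
Via the surjection $Y\to X$, the $\cR$-closure and the $\cS$-closure of the
coordinate functions of~$X$ correspond to~$R$ and to the $\cS$-closure
of~$R$, respectively. By Lemma~\ref{lem:open}, some open term~$t$
of~$\ab{A}_{\cS}$ has a constant value $c\neq2$ on~$X$, while no open term
of~$\ab{A}_{\cR}$ has this property. The equation $t\approx c$ separates
$\vec{a}$ from~$X$.

Suppose that an equation of~$\ab{A}_{\cR}$ does so, too. One of its sides has
a value other than~$2$ at~$\vec{a}$ and hence contains no variable. The other
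side takes the same value everywhere on~$X$, so it contains no variable
either. But then the equation holds at~$\vec{a}$. This contradiction shows
that (a) fails.
\end{proof}

\section{Encoding of context-free languages}\label{sec:encoding}

Throughout this section, $L\subseteq\Sigma^*$ is a context-free language. We
choose two new letters $\bmk$ and~$\emk$, put $T=\Sigma\cup\{\bmk,\emk\}$,
and fix a grammar for $\bmk L\emk$ with terminals~$T$, with start symbol~$Z$,
and without empty right-hand sides. We identify the set~$\Lambda$ of all its
terminal and non-terminal symbols with~$[\ell]$. For $\lambda\in\Lambda$ we
write $\lambda\Rightarrow^*u$ if the word~$u$ can be derived from~$\lambda$
in zero or more steps.

We shall view each set of Boolean functions as a graph with edges labelled
by~$\Lambda$. Our rules destroy safety in two ways: when the grammar accepts
the label of a path, and when a signal travels along a path up to the
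letter~$\emk$. One additional rule starts a signal at the end of each path
labelled $\bmk p$. This rule will be redundant exactly when the grammar
accepts all continuations of~$p$.

Let $m=2\ell+21$ and $M=\Z_m=\{0,\dots,m-1\}$. Let $H$ be the graph on~$M$
with the edges $\{i,i+1\}$ for $0\leq i\leq m-2$ and the edge $\{1,3\}$. It
consists of a triangle with two attached paths of different lengths. Hence
all its degrees are at most~$3$, and it has no non-trivial automorphism. Let
$\cF$ consist of the one-element subsets of~$M$ and of those two-element
subsets that are \emph{not} edges of~$H$. Let $P=\{0,1,2,3,4\}$.

For a finite non-empty set~$Y$, for maps $\theta,\eta\colon Y\to M$, for
$F\subseteq M$ and for $\lambda\in\Lambda$ we define three Boolean functions
on~$Y$. The function $\chi_F(\theta)$ is the characteristic function of
$\theta^{-1}(F)$, the \emph{signal} of~$\theta$ is
$\sig\theta=\chi_P(\theta)$, and
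\[
e_\lambda(\theta,\eta)\,(y)=
\begin{cases}
0&\text{if }\eta(y)-\theta(y)=\lambda\text{ in }\Z_m,
  \text{ or }\theta(y)=\eta(y)=0,\\
1&\text{otherwise.}
\end{cases}
\]

\begin{definition}
Let $R\subseteq\{0,1\}^Y$. A map $\theta\colon Y\to M$ is a \emph{node}
of~$R$ if $\chi_F(\theta)\in R$ for all $F\in\cF$. There is an \emph{arrow}
$\theta\arr{\lambda}\eta$ in~$R$ if $\theta$ and~$\eta$ are nodes of~$R$ and
$e_\lambda(\theta,\eta)\in R$. For a non-empty word
$u=\lambda_1\dotsm\lambda_r$ over~$\Lambda$ we write $\theta\arr{u}\eta$ if
there is a chain of arrows
$\theta=\theta_0\arr{\lambda_1}\theta_1\arr{\lambda_2}\dotsb
\arr{\lambda_r}\theta_r=\eta$.
\end{definition}

We describe rules by their effect on a set $R\subseteq\{0,1\}^Y$. Let
$\cR_L$ be the following finite set of rules.
\begin{enumerate}[(R1)]
\item For each production $\lambda\to u$: if $\theta\arr{u}\eta$, produce
$e_\lambda(\theta,\eta)$.
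\item For each $c\in T$: if $\theta\arr{c}\eta$ and $\zeta$ is a node with
$\sig\zeta=\sig\theta$, produce $e_c(\zeta,\eta)$.
\item For each $c\in\Sigma$: if $\theta\arr{c}\eta$ and $\sig\theta\in R$,
produce $\sig\eta$.
\item If $\theta\arr{\emk}\eta$ and $\sig\theta\in R$, produce~$0$.
\item If $\theta\arr{Z}\eta$, produce~$0$.
\item For each $c\in T$ and $\varepsilon\in\{0,1\}$: if $\theta\arr{c}\eta$
and $\sig\eta$ is constant with value~$\varepsilon$, produce~$0$.
\item For each $\lambda\in\Lambda$: if $\theta,\eta,\zeta$ are nodes with
$e_\lambda(\theta,\eta)=\sig\zeta$, produce~$0$.
\item For each non-empty $\cG\subseteq\cF$: if $\theta\colon Y\to M$
satisfies $\chi_F(\theta)\in R$ for all $F\in\cF\setminus\cG$, and if for
each $F\in\cG$ there is a node~$\zeta_F$ with $\chi_F(\theta)=\sig\zeta_F$,
produce~$0$.
\end{enumerate}
For $p\in\Sigma^*$ we define one further rule~$\rho_p$:
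\[
\text{if }\theta\arr{\bmk p}\eta,\text{ produce }\sig\eta.
\]

These descriptions are read as follows. The arguments of a rule are the
functions that its hypothesis requires to lie in~$R$. These are the functions
$\chi_F$, $F\in\cF$, of every node involved, including the inner nodes of a
chain; the function $e_\lambda$ of every arrow involved; and the functions
explicitly required to lie in~$R$ in (R3), (R4) and~(R8). The domain of the
rule consists of the tuples that arise in this way when $Y$ has one element.
For example, identify $s\in M$ with a map on a one-element set and put
$\bar{s}=(\chi_F(s))_{F\in\cF}$. Then (R3) is the rule
\[
(\bar{s},\,\bar{t},\,e_c(s,t),\,\sig s)\longmapsto\sig t\qquad(s,t\in M).
\]
Since $\cF$ contains all singletons, $\bar{s}$ determines~$s$, and so the
rules are well defined. All equalities in the hypotheses are pointwise
conditions. Hence, for every~$Y$, the applications of a rule to members
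of~$R$ are precisely those described. We shall often use the following
observation: \emph{the arguments of an application are all constant if and
only if all maps $Y\to M$ involved in it are constant}.

\begin{lemma}\label{lem:extend}
Let $p\in\Sigma^*$ satisfy $p\Sigma^*\subseteq L$, and let
$\cS=\cR_L\cup\{\rho_p\}$. Then every $\cR_L$-closed and $\cR_L$-safe set
$R\subseteq\{0,1\}^Y$ is contained in an $\cS$-closed and $\cS$-safe set.
\end{lemma}
\begin{proof}
Call a node~$\zeta$ of~$R$ \emph{reached} if $\zeta_0\arr{\bmk pw}\zeta$
in~$R$ for some node~$\zeta_0$ and some $w\in\Sigma^*$. We show that
\[
S=R\cup\{\sig\zeta\mid\zeta\text{ is reached}\}
\]
is $\cS$-closed and $\cS$-safe. Since $R$ contains the constants, each member
of $S\setminus R$ is the signal of a non-constant node of~$R$.

\textbf{Step 1}: \textit{$S$ has the same nodes and arrows as~$R$.}
Suppose that $\theta$ is a node of~$S$ but not of~$R$. Then (R8) applies
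in~$R$ with $\cG=\{F\in\cF\mid\chi_F(\theta)\notin R\}$ and with non-constant
nodes~$\zeta_F$, which contradicts the safety of~$R$. Likewise, if $\theta$
and~$\eta$ are nodes and $e_\lambda(\theta,\eta)\in S\setminus R$, then (R7)
applies in~$R$ with a non-constant~$\zeta$, which is again impossible.

\textbf{Step 2}: \textit{The rules other than {\upshape(R3)},
{\upshape(R4)} and~$\rho_p$.}
The hypotheses of (R1), (R2), (R5), (R6) and~(R7) refer to the ambient set
only through its nodes and arrows. By Step~1, each application of these rules
in~$S$ is an application in~$R$. Hence it has its value in~$R$ and does not
violate safety. Given an application of (R8) in~$S$, we add to~$\cG$ all
$F\in\cF\setminus\cG$ with $\chi_F(\theta)\in S\setminus R$ and obtain an
application of (R8) in~$R$. Since $R$ is safe, $\theta$ and all~$\zeta_F$ are
constant.

\textbf{Step 3}: \textit{The rules {\upshape(R3)} and~$\rho_p$.}
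By (R6) and the safety of~$R$, we have for all $c\in T$:
\begin{equation}\label{eq:back}
\text{if $\theta\arr{c}\eta$ and $\sig\eta$ is constant, then $\theta$
and~$\eta$ are constant.}
\end{equation}
Hence an application of (R3) with a constant value has only constant
arguments. The same holds for~$\rho_p$, as we see by using~\eqref{eq:back}
backwards along the chain. The values of~$\rho_p$ lie in~$S$ by the
definition of~$S$. Now let $\theta\arr{c}\eta$ with $c\in\Sigma$ and
$\sig\theta\in S$. If $\sig\theta\in R$, then $\sig\eta\in R$ because $R$ is
closed. Otherwise $\sig\theta=\sig\zeta$ for a reached node~$\zeta$. Then
(R2) yields $\zeta\arr{c}\eta$. Thus $\eta$ is reached, and $\sig\eta\in S$.

\textbf{Step 4}: \textit{The rule {\upshape(R4)}.}
Let $\theta\arr{\emk}\eta$ and $\sig\theta\in S$. It suffices to show that
$\sig\theta\in R$, for then this is an application in~$R$. Suppose not. Then
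$\sig\theta=\sig\zeta$, where $\zeta_0\arr{\bmk pw}\zeta$ for some
node~$\zeta_0$ and some $w\in\Sigma^*$. By (R2) we have
$\zeta\arr{\emk}\eta$, and so $\zeta_0\arr{\bmk pw\emk}\eta$. Since
$pw\in L$, we have $Z\Rightarrow^*\bmk pw\emk$. An induction on this
derivation, using (R1), gives $\zeta_0\arr{Z}\eta$. By (R5) and the safety
of~$R$, the node~$\eta$ is constant. By~\eqref{eq:back}, so is~$\theta$.
Hence $\sig\theta\in R$, a contradiction.
\end{proof}

We now construct sets that show that $\rho_p$ is not redundant when
$p\Sigma^*\not\subseteq L$. Let $u=c_1\dotsm c_n$ be a word in
$\bmk\Sigma^*\emk$. We put $Y=M^{\{0,\dots,n\}}$ and denote the projections
$Y\to M$ by $\pi_0,\dots,\pi_n$. Let $R_u\subseteq\{0,1\}^Y$ consist of
\begin{itemize}
\item the two constant functions,
\item the functions $\chi_F(\pi_i)$ with $F\in\cF$ and $0\leq i\leq n$, and
\item the \emph{edge functions} $e_\lambda(\pi_i,\pi_j)$ with
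$0\leq i<j\leq n$ and $\lambda\Rightarrow^*c_{i+1}\dotsm c_j$.
\end{itemize}
Finally, let $W_u=R_u\cup\{\sig\pi_0,\dots,\sig\pi_n\}$.

\begin{lemma}\label{lem:rigid}
The following statements hold:
\begin{enumerate}[\upshape(a)]
\item The nodes of~$W_u$ are the constant maps and $\pi_0,\dots,\pi_n$. These
are also the nodes of~$R_u$.
\item If $\theta\arr{\lambda}\eta$ in~$W_u$, then either $\theta$ and~$\eta$
are both constant, or $(\theta,\eta)=(\pi_i,\pi_j)$ with $i<j$ and
$\lambda\Rightarrow^*c_{i+1}\dotsm c_j$. In the second case,
$e_\lambda(\theta,\eta)$ depends on two coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Each row and each column of the matrix $(e_\lambda(s,t))_{s,t\in M}$ contains
one or two zeros, and its diagonal contains exactly one zero. In particular,
for $i\neq j$ the function $e_\lambda(\pi_i,\pi_j)$ depends on both
coordinates $i$ and~$j$. Hence the members of~$W_u$ that depend at most on
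the coordinate~$i$ are the functions $\chi_F(\pi_i)$ with
$F\in\cF\cup\{\emptyset,P,M\}$.

(a) The maps listed are clearly nodes of~$R_u$. Let $\theta$ be a
non-constant node of~$W_u$. We identify a Boolean function with the set on
which it is~$1$. The non-empty fibres of~$\theta$ then partition~$Y$ into at
least two non-constant members of~$W_u$. Any two edge functions intersect,
since each of them contains more than half of~$Y$. An edge function also
intersects every set $\pi_k^{-1}(t)$, since all rows and columns of its
matrix contain a~$1$. Thus no fibre is an edge function. Non-empty sets
$\pi_i^{-1}(F)$ and $\pi_j^{-1}(F')$ with $i\neq j$ intersect as well.
Therefore all fibres depend on the same coordinate~$i$, and
$\theta=\sigma\circ\pi_i$ for a non-constant map $\sigma\colon M\to M$. Since
$\theta$ is a node, we obtain
\begin{equation}\label{eq:preimages}
\sigma^{-1}(F)\in\cF\cup\{\emptyset,P,M\}\quad\text{for all }F\in\cF.
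\end{equation}

In particular, each fibre of~$\sigma$ has $0$, $1$, $2$ or~$5$ elements.
Suppose that $\crd{\sigma^{-1}(s)}\geq2$, and let $t\neq s$ be such that
$\{s,t\}\in\cF$. If $\sigma^{-1}(t)$ were non-empty, then
$\sigma^{-1}(\{s,t\})$ would have $3$, $4$, $6$, $7$ or~$10$ elements,
contrary to~\eqref{eq:preimages}. Hence the image of~$\sigma$ consists of~$s$
and of neighbours of~$s$ in~$H$. It thus has at most four elements, which
gives the contradiction $m\leq4\cdot5$. Therefore $\sigma$ is a permutation.
By~\eqref{eq:preimages} it permutes the non-edges of~$H$. So it is an
automorphism of~$H$, and hence the identity.

(b) Let $\theta$ and~$\eta$ be not both constant. If one of them is constant,
or if $\theta=\eta$, then $e_\lambda(\theta,\eta)=\chi_F(\pi_i)$ for some~$i$
and some~$F$ with $m-1$ or $m-2$ elements. Such a function is not in~$W_u$.
Thus $(\theta,\eta)=(\pi_i,\pi_j)$ with $i\neq j$, and
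$e_\lambda(\pi_i,\pi_j)$ equals an edge function $e_\mu(\pi_i,\pi_j)$ or
$e_\mu(\pi_j,\pi_i)$. Comparing zeros, we get $\lambda=\mu$ in the first case
and $\lambda=-\mu$ in~$\Z_m$ in the second case. The latter is impossible
because $m>2\ell$, and the claim follows from the definition of~$R_u$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $u\in\bmk(\Sigma^*\setminus L)\emk$.
\begin{enumerate}[\upshape(a)]
\item $R_u$ is closed and safe with respect to~$\cR_L$ and all those
rules~$\rho_p$ for which $\bmk p$ is not a prefix of~$u$.
\item If $p\in\Sigma^*$ and $\bmk p$ is a prefix of~$u$, then no superset
of~$R_u$ is closed and safe with respect to $\cR_L\cup\{\rho_p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An application in which all maps are constant has a constant value and
does not violate safety. We show that every other application has a
non-constant value in~$R_u$. By Lemma~\ref{lem:rigid}, a chain of arrows
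in~$R_u$ consists either of constant nodes only, or of projections with
increasing indices. We also note that the functions $\sig\pi_i$ are
non-constant, pairwise distinct, and not in~$R_u$.

In (R1), a chain of projections from~$\pi_i$ to~$\pi_j$ yields
$\lambda\Rightarrow^*c_{i+1}\dotsm c_j$, so the value is an edge function.
In~(R2), either all three nodes are constant, or $\zeta=\theta$ and the value
is the edge function $e_c(\theta,\eta)$.

The remaining rules apply only to constant maps. In (R3) and~(R4), the
condition $\sig\theta\in R_u$ forces~$\theta$, and hence~$\eta$, to be
constant. In~(R6), the node~$\eta$ is constant, and hence so is~$\theta$. An
arrow $\pi_i\arr{Z}\pi_j$ in~(R5) would give
$c_{i+1}\dotsm c_j\in\bmk L\emk$. This word would have to be~$u$, which is
excluded. Similarly, a chain $\pi_i\arr{\bmk p}\pi_j$ would give
$c_{i+1}\dotsm c_j=\bmk p$, so that $i=0$ and $\bmk p$ is a prefix of~$u$.

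In~(R7) we have $\theta\arr{\lambda}\eta$ in~$W_u$, and
$e_\lambda(\theta,\eta)=\sig\zeta$ depends on at most one coordinate. By
Lemma~\ref{lem:rigid}(b), $\theta$ and~$\eta$ are constant, and then so
is~$\zeta$. In~(R8), the map~$\theta$ is a node of~$W_u$. It is not a
projection, because no function $\chi_F(\pi_i)$ with $F\in\cF$ is the signal
of a node. Hence $\theta$ is constant, and so are all~$\zeta_F$.

(b) Let $S\supseteq R_u$ be closed with respect to $\cR_L\cup\{\rho_p\}$, and
let $k$ be the length of~$\bmk p$. The set~$S$ has the arrows
$\pi_{i-1}\arr{c_i}\pi_i$ for all $i\in[n]$. The rule~$\rho_p$ yields
$\sig\pi_k\in S$, and repeated use of~(R3) yields $\sig\pi_{n-1}\in S$. Now
(R4) applies to $\pi_{n-1}\arr{\emk}\pi_n$, and thus $S$ is not safe.
\end{proof}

\section{Undecidability of algebraic equivalence}\label{sec:undecidable}

We can now combine the two preceding sections.

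\begin{theorem}\label{thm:language}
Let $A\supseteq\{0,1,2\}$ be finite, let $L\subseteq\Sigma^*$ be
context-free, and let $\ab{A}=\ab{A}_{\cR_L}$. For each $p\in\Sigma^*$ the
following statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item $p\Sigma^*\subseteq L$.
\item $\ab{A}+\hat\rho_p\algeq\ab{A}$.
\item $\crd{\Alg_n(\ab{A}+\hat\rho_p)}=\crd{\Alg_n\ab{A}}$ for all $n\in\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Every equation of~$\ab{A}$ is an equation of $\ab{A}+\hat\rho_p$. Hence
$\Alg_n\ab{A}$ is a subset of the finite set $\Alg_n(\ab{A}+\hat\rho_p)$, and
(b) is equivalent to~(c). We have $\ab{A}+\hat\rho_p=\ab{A}_{\cS}$ with
$\cS=\cR_L\cup\{\rho_p\}$. Thus (a) implies~(b) by Lemma~\ref{lem:extend} and
Proposition~\ref{prop:translation}. If (a) fails, choose $w\in\Sigma^*$ with
$pw\notin L$ and put $u=\bmk pw\emk$. By Lemma~\ref{lem:witness}, the
set~$R_u$ is $\cR_L$-closed and $\cR_L$-safe, but it has no $\cS$-closed and
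$\cS$-safe superset. By Proposition~\ref{prop:translation}, (b) fails.
\end{proof}

\begin{theorem}\label{thm:main}
On every finite set~$A$ with at least three elements there is a constantive
algebra~$\ab{A}$ of finite type, with a semilattice operation among its basic
operations, such that the set of all operations~$f$ on~$A$ with
$\ab{A}+f\algeq\ab{A}$ is $\Pi^0_1$-complete. In particular, no algorithm
decides whether a given algebra of finite type on~$A$ has the same algebraic
sets as~$\ab{A}$.
\end{theorem}
\begin{proof}
We may assume that $\{0,1,2\}\subseteq A$. Take~$L$ from
Theorem~\ref{thm:hartmanis} and let $\ab{A}=\ab{A}_{\cR_L}$. This algebra is
of finite type because $\cR_L$ is finite. The table of~$\hat\rho_p$ can be
computed from~$p$. Hence Theorem~\ref{thm:language} reduces a
$\Pi^0_1$-complete set to the set in question. The latter belongs
to~$\Pi^0_1$ by Lemma~\ref{lem:basic}(b).
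\end{proof}

\begin{corollary}\label{cor:three}
For a finite non-empty set~$A$ the following statements are equivalent:
\begin{enumerate}[\upshape(a)]
\item $\crd{A}\leq2$.
\item There is a computable function $\beta\colon\N\to\N$ such that, for
each $r\in\N$, any two algebras $\ab{B},\ab{C}$ on~$A$ with basic operations
of arity at most~$r$ and with
$\Alg_{\beta(r)}\ab{B}=\Alg_{\beta(r)}\ab{C}$ are algebraically equivalent.
\item It is decidable whether two algebras of finite type on~$A$ have the
same algebraic sets with respect to term equations.
\item It is decidable whether two algebras of finite type on~$A$ have the
same algebraic sets with respect to polynomial equations.
\end{enumerate}
\end{corollary}
\begin{proof}
The geometry of a two-element algebra is determined by its centralizer
clone~\cite[Theorem~4.1]{TW17}, and there are only finitely many Boolean
centralizer clones~\cite{Her08}. Hence there are only finitely many
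geometries on~$A$ if $\crd{A}\leq2$, and by Lemma~\ref{lem:basic}(a) a
constant function~$\beta$ satisfies~(b). By Lemma~\ref{lem:basic}(b),
statement~(b) implies~(c). Adding all constants to both algebras shows that
(c) implies~(d). Finally, (d) implies~(a) by Theorem~\ref{thm:main}.
\end{proof}

Condition~(c) of Theorem~\ref{thm:language} shows that coarser ways of
comparing geometries are undecidable as well.

\begin{corollary}\label{cor:lattices}
Let $A$ be a finite set with at least three elements. Let $\equiv$ be any
relation between algebras on~$A$ such that $\ab{B}\algeq\ab{C}$ implies
$\ab{B}\equiv\ab{C}$, and such that $\ab{B}\equiv\ab{C}$ implies
$\crd{\Alg_n\ab{B}}=\crd{\Alg_n\ab{C}}$ for all $n\in\N$. Then $\equiv$ is
undecidable on the constantive algebras of finite type. In particular, it is
undecidable whether the lattices $\Alg_n\ab{B}$ and $\Alg_n\ab{C}$ are
isomorphic for all~$n$.
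\end{corollary}
\begin{proof}
With $L$ and~$\ab{A}$ as in the proof of Theorem~\ref{thm:main},
Theorem~\ref{thm:language} shows that $\ab{A}+\hat\rho_p\equiv\ab{A}$ holds
if and only if $p\Sigma^*\subseteq L$.
\end{proof}

\section{Algebraic equivalence for equational domains and in congruence
distributive varieties}\label{sec:decidable}

In this section we show that the geometries of equational domains, and of
algebras in congruence distributive varieties, can be recognized among those
of all finite algebras. For $k\in\N$, we call a finite algebra~$\ab{A}$
\emph{$k$-local} if for all $n\in\N$ and all $X\subseteq A^n$ we have
\[
\cl_{\ab{A}}(X)=\bigcup\{\cl_{\ab{A}}(X_0)\mid X_0\subseteq X,\
\crd{X_0}\leq k\}.
\]
The second part of the next lemma uses the argument behind J\'onsson's
Lemma~\cite{Jon67}.

\begin{lemma}\label{lem:local}
A finite equational domain is $1$-local. A finite algebra~$\ab{A}$ that
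generates a congruence distributive variety is $\crd{A}^2$-local.
\end{lemma}
\begin{proof}
There is nothing to prove for $X=\emptyset$, so let $X$ be non-empty. In an
equational domain, the finite union
$\bigcup_{\vec{x}\in X}\cl_{\ab{A}}(\{\vec{x}\})$ is algebraic, which gives
the first claim.

For the second claim, let $\vec{a}\in\cl_{\ab{A}}(X)$, and let
$\ab{F}\leq\ab{A}^X$ consist of the restrictions of the $n$-ary term
operations to~$X$. Then $h(t|_X)=t(\vec{a})$ defines a homomorphism
$h\colon\ab{F}\to\ab{A}$. For each pair of distinct classes of $\ker h$,
choose a congruence $\gamma\supseteq\ker h$ that is maximal among those
keeping these classes apart. This writes $\ker h$ as an intersection of at
most $\crd{A}^2$ meet irreducible congruences. The kernels $\kappa_{\vec{x}}$
of the projections, $\vec{x}\in X$, intersect in the equality relation. By
distributivity we get $\gamma=\bigcap_{\vec{x}\in X}(\gamma\vee
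\kappa_{\vec{x}})$, and so each~$\gamma$ contains some~$\kappa_{\vec{x}}$.
Hence $\ker h\supseteq\bigcap_{\vec{x}\in X_0}\kappa_{\vec{x}}$ for some
$X_0\subseteq X$ with $\crd{X_0}\leq\crd{A}^2$. This says that
$\vec{a}\in\cl_{\ab{A}}(X_0)$.
\end{proof}

For two equational domains, a bound on the dimension underlies the finiteness
theorem of Pinus, see~\cite[Theorem~3]{Pin17}
and~\cite[Corollary~4.1]{AR20}. The following proposition makes no assumption
on the second algebra. Its proof extends the substitution argument
of~\cite[Theorem~2.5]{DMR10}.

\begin{proposition}\label{prop:bound}
Let $\ab{A}$ be a finite $k$-local algebra, let $\ab{B}$ be any algebra on
the same set, and let $N=\max(\crd{A}^{k+1},2k+2)$. If
$\Alg_N\ab{A}=\Alg_N\ab{B}$, then $\ab{A}\algeq\ab{B}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:basic}(a), $\cl_{\ab{A}}$ and $\cl_{\ab{B}}$ agree in all
dimensions up to~$N$. Let $X_0\subseteq A^n$ have at most $k$ elements, and
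let $\vec{a}\in A^n$. Whether $\vec{a}$ lies in the closure of~$X_0$ is not
affected by deleting repeated columns from the matrix whose rows are
$\vec{a}$ and the points of~$X_0$. At most $\crd{A}^{k+1}$ columns remain.
Hence $\cl_{\ab{A}}(X_0)=\cl_{\ab{B}}(X_0)$, and it suffices to prove that
$\ab{B}$ is $k$-local.

Suppose it is not. Then there are a point~$\vec{a}$ and a set~$X$ with more
than $k$ elements that is minimal with $\vec{a}\in\cl_{\ab{B}}(X)$. Choose
distinct points $\vec{x}_0,\dots,\vec{x}_k\in X$ and equations
$s_j\approx t_j$ of~$\ab{B}$ that separate $\vec{a}$ from
$X\setminus\{\vec{x}_j\}$. Let
\[
\tau=(s_0,t_0,\dots,s_k,t_k)\colon A^n\to A^{2k+2}.
\]
Preimages under~$\tau$ of algebraic sets of~$\ab{B}$ are algebraic
over~$\ab{B}$. Therefore
$\tau(\vec{a})\in\cl_{\ab{B}}(\tau[X])=\cl_{\ab{A}}(\tau[X])$. As $\ab{A}$ is
$k$-local, we have $\tau(\vec{a})\in\cl_{\ab{A}}(\tau[X_0])$ for some
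$X_0\subseteq X$ with at most $k$ elements. This set omits
some~$\vec{x}_j$. Then the coordinates $2j+1$ and $2j+2$ agree
on~$\tau[X_0]$ but differ at $\tau(\vec{a})$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:decidable}
Let $\ab{A}$ and $\ab{B}$ be algebras on a finite set~$A$ with at least two
elements.
\begin{enumerate}[\upshape(a)]
\item If $\ab{A}$ is an equational domain, then $\ab{A}\algeq\ab{B}$ if and
only if $\Alg_N\ab{A}=\Alg_N\ab{B}$ for $N=\crd{A}^2$.
\item If $\ab{A}$ generates a congruence distributive variety, then the same
holds for $N=\crd{A}^{\crd{A}^2+1}$.
\end{enumerate}
Hence algebraic equivalence is decidable for those pairs of finite algebras
of finite type in which one member belongs to one of these two classes.
\end{theorem}
\begin{proof}
We have $\crd{A}^{k+1}\geq2k+2$ for all $k\in\N$. Thus (a) and~(b) follow
from Lemma~\ref{lem:local} and Proposition~\ref{prop:bound}. The last
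assertion follows from Lemma~\ref{lem:basic}.
\end{proof}

\section{The number of algebraic geometries of constantive algebras}
\label{sec:number}

By~\cite[Theorem~8.3]{ABR}, a finite set with at least three elements carries
a continuum of constantive equational domains, up to term equivalence. All of
them have the same geometry. The rules of Section~\ref{sec:encoding} yield a
continuum of constantive algebras with distinct geometries, which complements
the count in~\cite[Proposition~5.4]{AR23}.

\begin{theorem}\label{thm:continuum}
On every finite set with at least three elements there is a family
$(\ab{A}_I)_{I\subseteq\N}$ of constantive algebras with a semilattice
operation such that $\Alg\ab{A}_I\subseteq\Alg\ab{A}_J$ holds if and only if
$I\subseteq J$.
\end{theorem}
\begin{proof}
Let $\Sigma=\{a,b\}$, let $L=\emptyset$, and let $p_i=a^ib$ for $i\in\N$. For
$I\subseteq\N$ we put $\cS_I=\cR_L\cup\{\rho_{p_i}\mid i\in I\}$ and
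$\ab{A}_I=\ab{A}_{\cS_I}$. If $I\subseteq J$, then $\ab{A}_J$ is an expansion
of~$\ab{A}_I$, and hence $\Alg\ab{A}_I\subseteq\Alg\ab{A}_J$. Now let
$i\in I\setminus J$ and $u=\bmk p_i\emk$. No word $\bmk p_j$ with $j\in J$ is
a prefix of~$u$. By Lemma~\ref{lem:witness}, the set~$R_u$ is $\cS_J$-closed
and $\cS_J$-safe, and it has no $\cS_I$-closed and $\cS_I$-safe superset.
Proposition~\ref{prop:translation} yields
$\Alg\ab{A}_I\not\subseteq\Alg\ab{A}_J$.
\end{proof}

Table~\ref{tab:summary} collects the results. Our construction depends on an
absorbing element and therefore says nothing about algebras with a Mal'cev
term. We leave open whether algebraic equivalence is decidable for them.

\begin{table}[ht]
\begin{tabular}{lll}
\toprule
Algebras on a finite set $A$ & Geometries & Equivalence\\
\midrule
$\crd{A}=2$ & finitely many \cite{TW17}
  & decidable (Cor.~\ref{cor:three})\\
equational domains & finitely many \cite{Pin17}
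  & decidable (Thm.~\ref{thm:decidable})\\
in congruence distributive varieties
  & finitely many (Thm.~\ref{thm:decidable})
  & decidable (Thm.~\ref{thm:decidable})\\
constantive, with a semilattice & &\\
\quad operation, $\crd{A}\geq3$
  & $2^{\aleph_0}$ (Thm.~\ref{thm:continuum})
  & $\Pi^0_1$-complete (Thm.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of algebraic geometries, and the algebraic equivalence
problem for algebras of finite type.}\label{tab:summary}
\end{table}

\begin{thebibliography}{99}

\bibitem{ABR}
Erhard Aichinger, Mike Behrisch, and Bernardo Rossi, \emph{On when the union
of two algebraic sets is algebraic}, arXiv:2309.00478 (2023).

\bibitem{AR20}
Erhard Aichinger and Bernardo Rossi, \emph{A clonoid based approach to some
finiteness results in universal algebraic geometry}, Algebra Universalis
\textbf{81} (2020), no.~1, 8:1--7.

\bibitem{AR23}
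Erhard Aichinger and Bernardo Rossi, \emph{On the number of universal
algebraic geometries}, Algebra Universalis \textbf{84} (2023), no.~1,
1:1--15.

\bibitem{DMR10}
\`Evelina Yu. Daniyarova, Alexei G. Myasnikov, and Vladimir N. Remeslennikov,
\emph{Algebraic geometry over algebraic structures. IV. Equational domains
and codomains}, Algebra and Logic \textbf{49} (2011), no.~6, 483--508.

\bibitem{DMR12}
\`Evelina Yu. Daniyarova, Alexei G. Myasnikov, and Vladimir N. Remeslennikov,
\emph{Algebraic geometry over algebraic structures. II. Foundations},
J. Math. Sci. (N.Y.) \textbf{185} (2012), no.~3, 389--416.

\bibitem{Har67}
Juris Hartmanis, \emph{Context-free languages and Turing machine
computations}, Proc. Sympos. Appl. Math., vol.~19, American Mathematical
Society, Providence, RI, 1967, pp.~42--51.

\bibitem{Her08}
Miki Hermann, \emph{On Boolean primitive positive clones}, Discrete Math.
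\textbf{308} (2008), no.~15, 3151--3162.

\bibitem{HU79}
John E. Hopcroft and Jeffrey D. Ullman, \emph{Introduction to automata
theory, languages, and computation}, Addison-Wesley, Reading, MA, 1979.

\bibitem{Jon67}
Bjarni J\'onsson, \emph{Algebras whose congruence lattices are distributive},
Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{Mar07}
Mikl\'os Mar\'oti, \emph{On the (un)decidability of a near-unanimity term},
Algebra Universalis \textbf{57} (2007), no.~2, 215--237.

\bibitem{McK96}
Ralph McKenzie, \emph{The residual bound of a finite algebra is not
computable}, Internat. J. Algebra Comput. \textbf{6} (1996), no.~1, 29--48.

\bibitem{Moo19}
Matthew Moore, \emph{Finite degree clones are undecidable}, Theoret. Comput.
Sci. \textbf{796} (2019), 237--271.

\bibitem{Pin15}
Aleksandr G. Pinus, \emph{On algebras with identical algebraic sets}, Algebra
and Logic \textbf{54} (2015), no.~4, 316--322.

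\bibitem{Pin17}
Aleksandr G. Pinus, \emph{Algebraically equivalent clones}, Algebra and Logic
\textbf{55} (2017), no.~6, 501--506.

\bibitem{Plo98}
Boris I. Plotkin, \emph{Some concepts of algebraic geometry in universal
algebra}, St. Petersburg Math. J. \textbf{9} (1998), no.~4, 859--879.

\bibitem{Shm93}
Oded Shmueli, \emph{Equivalence of Datalog queries is undecidable}, J. Logic
Programming \textbf{15} (1993), no.~3, 231--241.

\bibitem{TW17}
Endre T\'oth and Tam\'as Waldhauser, \emph{On the shape of solution sets of
systems of (functional) equations}, Aequationes Math. \textbf{91} (2017),
no.~5, 837--857.

\end{thebibliography}
\end{document}
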